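\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tmu}{\tilde{\mu}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{Ekedahl-Oort stratifications of Shimura varieties via Frobenius and Verschiebung}
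\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $S$ be the reduction modulo $p$ of a Hodge-type Shimura variety with hyperspecial level. Q.~Yan constructed a morphism from $S$ to a quotient sheaf of a loop group and showed that its geometric fibres are the Ekedahl-Oort strata. We give a short proof of this theorem. The double cosets in the target are determined by two matrices, which for a point of $S$ are the Frobenius and the Verschiebung on de Rham cohomology. This defines the morphism over any base ring of characteristic $p$, without Frobenius lifts, deformations or gluing. We also prove directly that the morphism computes the Frobenius modulo $p$ of Breuil-Kisin windows.

\section{Introduction}
Throughout, $p$ is an odd prime.

\subsection{Ekedahl-Oort stratification}
Ekedahl and Oort stratified the moduli space of principally polarized abelian varieties in characteristic $p$ according to the $p$-torsion subgroup \cite{Oort}. The theory was carried over to PEL type in \cite{Mo,MW,VW13} and to Hodge type in \cite{Va,Zh}. For the special fibre $S$ of a Hodge-type Shimura variety, C.~Zhang \cite{Zh} uses the $G$-zips of Pink, Wedhorn and Ziegler \cite{PWZ} to define a morphism
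\[
\zeta: S\longrightarrow G\textsf{-Zip}^{\chi}\cong[E_\chi\backslash G_\kappa].
\]
Its geometric fibres are the \textbf{Ekedahl-Oort strata}.

\subsection{Motivations}
The index set of these strata also classifies Viehmann's truncations of level one in the loop group \cite{Vi}. Yan \cite{Y18} explained this by mapping $S$ itself to a quotient of the loop group. His proof builds relative Breuil-Kisin windows on affine charts, compares the results for different Frobenius lifts, and glues. It then analyses the target with root subgroups and translates of the big cell.

Two later papers improve on this. In \cite{Y21}, Yan recovers $\zeta$ from the divided crystalline Frobenius. Windows are no longer needed there, but relative Dieudonn\'e theory, the comparison of Frobenius lifts and the gluing remain. In \cite{Y23}, he represents Viehmann's double coset space by a quotient of $G\times G$, by means of lemmas on unipotent subgroups of the loop group. He deduces a comparison with the stack of $G$-zips and applies it to the map of \cite{Y18}. Combining these two papers with \cite{Zh} is the shortest earlier route to the theorem that we know. For related results on truncated shtukas, see \cite{Zhu,VW25,Y25}.

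Our aim is a proof that needs none of these tools. It rests on one computation with $2\times2$ block matrices and one split exact sequence.

\subsection{Special fibre of a Shimura variety and the loop group}\label{SecSetup}
We keep the setting of \cite{Y18}. Let $\mathcal S$ be the integral canonical model over $W(\kappa)$ of a Hodge-type Shimura variety whose level is hyperspecial at $p$ and sufficiently small away from $p$. Let $S$ be its special fibre and $\mathcal A\to\mathcal S$ the universal abelian scheme. The reductive model $\mathcal G$ over $\mathbb Z_p$, with special fibre $G$, is the stabilizer in $\GL(\Lambda^*)$ of a family of tensors $s$. Here $\Lambda^*$ is the dual of the symplectic lattice, and we suppress the contragredient from the notation.

The Shimura datum provides a cocharacter $\tilde\chi$ of $\mathcal G_{W(\kappa)}$, with reduction $\chi$, which acts on $\Lambda^*_{W(\kappa)}$ with weights $0$ and $1$. It defines opposite parabolic subgroups $P_\pm\subset G_\kappa$ with unipotent radicals $U_\pm$. Put
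\[
\tmu=\tilde\chi^{(p)},\qquad \mu(u)=\chi^{(p)}(u^p).
\]
Let $\mathbb I_+$ be the $\mathcal S$-scheme of isomorphisms $\beta:\Lambda^*\otimes\mathcal O\cong\mathrm H^1_{\dR}(\mathcal A/\mathcal S)$ that send $s$ to the de Rham tensors $s_{\dR}$ and the weight $1$ summand to the Hodge filtration. Let $\I_+$ be its special fibre. For a perfect field $k\supset\kappa$ and $\tx\in\mathbb I_+(W(k))$, let $F_{\tx}\in\End(\Lambda^*_{W(k)})$ be the linearized crystalline Frobenius in the trivialization $\beta_{\tx}$, and set
\[
\Gamma_{\tx}=F_{\tx}\,\tmu(p)^{-1},\qquad \alpha(\tx)=\Gamma_{\tx}\bmod p .
\]
We shall see that $\alpha(\tx)\in G(k)$.

For a $\kappa$-algebra $R$, let $\K(R)=G(R[[u]])$, let $\K_1(R)$ be the kernel of $\K(R)\to G(R)$, and put
\[
\C(R)=\K(R)\mu(u)\K(R)\subset G(R((u))).
\]
Let $\D_1$ be the fpqc sheaf associated with $R\mapsto\C(R)/\K_1(R)$. The group $\K^\diamond=\K_1\rtimes\K$ acts on it by $\Phi\cdot(a,\gamma)=a^{-1}\gamma^{-1}\Phi\varphi(\gamma)$, where $\varphi$ is induced by the $p$-th power map of $R[[u]]$. Let $\sigma$ be the Frobenius that acts on coefficients and fixes $u$. For algebraically closed $k$, Viehmann's set $C(G,\mu)$ consists of the $\K(k)$-$\sigma$-conjugacy classes in $\K_1(k)\backslash\C(k)/\K_1(k)$. A bar denotes reduction modulo $u$.

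\subsection{Main results}
\begin{theorem}[Yan \cite{Y18}]\label{Main}
In the following, $k$ is any algebraically closed extension of $\kappa$.
\begin{enumerate}[(1)]
\item The sheaf $\D_1$ is a smooth $\kappa$-scheme of finite type. There is a morphism of $\kappa$-schemes $\theta:\I_+\to\D_1$ such that
\[
\theta(x)=\alpha(\tx)\mu(u)\K_1(k)
\]
for every $x\in\I_+(k)$ and every lift $\tx\in\mathbb I_+(W(k))$ of $x$.
\item The morphism $\theta$ induces a morphism of fpqc sheaves $\eta:S\to\D_1/\K^\diamond$. Moreover, $\D_1(k)/\K^\diamond(k)=C(G,\mu)$.
\item The rule $h_1\mu(u)h_2\mapsto E_\chi(k)\cdot\sigma^{-1}(\bar h_2)\bar h_1$ defines a bijection $\omega$ that makes the diagram
\[
\xymatrix{&S(k)\ar[dl]_{\eta}\ar[dr]^{\zeta}&\\
\D_1(k)/\K^\diamond(k)\ar[rr]^{\omega}&&E_\chi(k)\backslash G(k)}
\]
commute. Hence the geometric fibres of $\eta$ are the Ekedahl-Oort strata.
\item For $\tx\in\mathbb I_+(W(k))$, the Breuil-Kisin window of $\mathcal A_{\tx}[p^\infty]$ has a filtered trivialization in which its Frobenius modulo $p$ equals $\alpha(\tx)\mu(u)$.
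\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item Parts (1)--(3) are the main results of \cite{Y18}. As there, fibres are compared on geometric points. Part (4) is the interpretation of $\theta$ given in the introduction of that paper. We do not use it to prove the other parts.
\item Since $\I_+$ is smooth and $\D_1$ is separated, the formula in (1) determines $\theta$. So our $\theta$ and $\eta$ are those of \cite{Y18}.
\item No result of \cite{Y18,Y21,Y23} is used. Parts (1) and (2) do not use the universal $G$-zip either. It enters only in (3), as the definition of $\zeta$.
\end{enumerate}
\end{remark}

\subsection{Strategy}
To $\Phi\in\C(R)$ we attach the pair of matrices
\[
\rho(\Phi)=\big(\overline{\Phi},\ \overline{u^p\Phi^{-1}}\big).
\]
This pair determines the double coset $\K_1(R)\Phi\K_1(R)$, by Lemma \ref{Key}. On the other side, a point $x\in\I_+(R)$ gives matrices $F_x,V_x$ of Frobenius and Verschiebung, and they form a short exact sequence. Any splitting $g$ of this sequence satisfies $\rho(g\mu(u))=(F_x,V_x)$, and we set $\theta(x)=g\mu(u)\K_1$. Then $\theta$ descends to $S$ because $F$ and $V$ do not depend on a trivialization. The formula in (1) holds because $\alpha(\tx)$ is a splitting, and $\omega\circ\eta=\zeta$ holds because $\zeta$ is also defined by a splitting.

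Several of these ideas have precedents. Classifying Dieudonn\'e modules with $G$-structure modulo $p$ by the pair $(F,V)$ goes back to Moonen \cite{Mo} and Vasiu \cite{Va}; compare also \cite[Section 4.1]{Zhu}. Wortmann computes this pair at a geometric point in his proof of \cite[Proposition 6.7]{Wo}. Zhang relates the divided Frobenius to $V^{-1}$ in \cite[Section 2.2]{Zh}. The equivalence of (b) and (c) in Lemma \ref{Key} is a special case of the stabilizer computation behind \cite[Theorem A]{Y23}, which treats all cocharacters. Our contribution is the proof, in which the pair $(F,V)$ over an arbitrary ring serves both to define $\theta$ and to classify the double cosets.

\section{Notations and conventions}
\subsection{Block matrices}
Dieudonn\'e modules are contravariant. Since $\Lambda^*$ is defined over $\mathbb Z_p$, we identify its base changes with their Frobenius twists. Let $e_1,e_0$ be the projectors onto the weight spaces of $\tmu$, so that $\tmu(z)=ze_1+e_0$. We abbreviate
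\[
\mu=\mu(u)=u^pe_1+e_0 .
\]
Block matrices refer to the decomposition $\im e_1\oplus\im e_0$. Thus
\begin{equation}\label{Conj}
\mu^{-1}\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}\mu
=\begin{pmatrix}a_{11}&u^{-p}a_{12}\\u^pa_{21}&a_{22}\end{pmatrix}.
\end{equation}
The groups $P_+^{(p)}$ and $P_-^{(p)}$ consist of the block upper and block lower triangular elements of $G_\kappa$. The Levi component of such an element is its block diagonal part. The zip group is
\[
E_\chi=\{(h,q)\in P_+\times P_-^{(p)}\mid \sigma(h)\text{ and }q\text{ have the same Levi component}\}.
\]
It acts on $G_\kappa$ by $(h,q)\cdot g=hgq^{-1}$.

\subsection{The general linear group}
Put $G'=\GL(\Lambda^*_{\mathbb F_p})$. A prime marks the objects attached to $(G',\mu)$, such as $\K_1'$ and $\D_1'$. As $G$ is closed in $G'$, an element of $G(R((u)))$ lies in $\K(R)$ as soon as it has entries in $R[[u]]$ and invertible reduction. We have $\K(R)=G(R)\K_1(R)$ with $\K_1(R)$ normal. We write $\K_1$ for $\K_1(R)$ when $R$ is clear.

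\section{Loop groups}
\subsection{Representability of $\D_1$}
We use two standard facts \cite[III, \S3, 5.2 and 5.4]{DG}. The fppf quotient of a smooth affine algebraic group by a closed subgroup scheme is a smooth separated scheme of finite type. For an action on a scheme of finite type, the quotient by the stabilizer of a rational point is immersed by the orbit map.

\begin{lemma}\label{Rep}
The sheaf $\D_1$ is a smooth separated $\kappa$-scheme of finite type, and $\D_1\to\D_1'$ is an immersion. For algebraically closed $k$ we have $\D_1(k)=\C(k)/\K_1(k)$.
\end{lemma}
\begin{proof}
The group $\K(R)\times G(R)$ acts transitively on $\C(R)/\K_1(R)$ by $\Phi\mapsto a\Phi b^{-1}$. The pair $(a,b)$ fixes $\mu\K_1$ if and only if $\mu^{-1}a\mu$ has entries in $R[[u]]$ and reduces to $b$. By \eqref{Conj}, this means
\[
\bar a_{11}=b_{11},\qquad \bar a_{22}=b_{22},\qquad b_{21}=0,\qquad a_{12}\equiv u^pb_{12}\pmod{u^{p+1}}.
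\]
Let $J$ be the smooth affine group $R\mapsto G(R[u]/u^{p+1})\times G(R)$. It is a quotient of $\K\times G$ on $R$-points, because $G$ is smooth. The equations above define a closed subgroup $H\subset J$, and $\C(R)/\K_1(R)=J(R)/H(R)$. Hence $\D_1=J/H$, which gives the first and last assertions. The equations are the same for $G'$, so $H=J\cap H'$. Therefore $\D_1\to\D_1'$ is the inclusion of a $J$-orbit.
\end{proof}

\subsection{A complete invariant of double cosets}
Since $u^p\mu^{-1}=e_1+u^pe_0$, both $\Phi$ and $u^p\Phi^{-1}$ have entries in $R[[u]]$ for $\Phi\in\C(R)$. So $\rho(\Phi)=(\overline\Phi,\overline{u^p\Phi^{-1}})$ is defined, and
\begin{equation}\label{Rho}
\rho(h_1\mu h_2)=\big(\bar h_1e_0\bar h_2,\ \bar h_2^{-1}e_1\bar h_1^{-1}\big)\qquad(h_1,h_2\in\K(R)).
\end{equation}
In particular, $\rho$ is constant on double cosets of $\K_1$. It induces a morphism on $\D_1$, which is the restriction of the corresponding morphism on $\D_1'$.

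\begin{lemma}\label{Key}
Let $R$ be a $\kappa$-algebra.
\begin{enumerate}[(1)]
\item For $a,b\in G(R)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\rho(a\mu)=\rho(\mu b)$;
\item $a\in P_-^{(p)}(R)$ and $b\in P_+^{(p)}(R)$, and they have the same Levi component;
\item $\K_1a\mu\K_1=\K_1\mu b\K_1$.
\end{enumerate}
\item For $\Phi,\Phi'\in\C(R)$, we have $\K_1\Phi\K_1=\K_1\Phi'\K_1$ if and only if $\rho(\Phi)=\rho(\Phi')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Condition (a) says that $ae_0=e_0b$ and $e_1a=be_1$. In blocks, this reads $a_{12}=0$, $b_{21}=0$, $a_{11}=b_{11}$ and $a_{22}=b_{22}$, which is (b).

Assume (b), and let $m$ be the common Levi component. By \eqref{Conj}, the elements $\mu^{-1}a\mu$ and $\mu b\mu^{-1}$ lie in $\K(R)$ and reduce to $m$. Hence $a\mu\in\mu m\K_1$ and $\mu b\in\K_1m\mu$. As $m$ commutes with $\mu$, we obtain (c). Finally, (c) implies (a) by \eqref{Rho}.

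(2) We may assume that $\Phi=h_1\mu h_2$ and $\Phi'=h_1'\mu h_2'$ with all four factors in $G(R)$. Multiply both by $h_1'^{-1}$ on the left and by $h_2^{-1}$ on the right. This changes neither condition, and it reduces (2) to (1).
\end{proof}

Write $\Phi\sim\Phi'$ if $\Phi\K_1$ and $\Phi'\K_1$ lie in the same $\K^\diamond(R)$-orbit. For $\gamma\in\K(R)$, both $\varphi(\gamma)$ and $\sigma(\gamma)$ reduce to $\sigma(\bar\gamma)$. Therefore
\begin{equation}\label{Sim}
\Phi\sim\Phi'\iff\Phi'\in\K_1\,h\Phi\sigma(h)^{-1}\K_1\ \text{ for some }h\in G(R),
\end{equation}
and $\D_1(k)/\K^\diamond(k)=C(G,\mu)$ for algebraically closed $k$. Let $G$ act on pairs of matrices by
\[
h\cdot(F,V)=\big(hF\sigma(h)^{-1},\ \sigma(h)Vh^{-1}\big).
\]
By Lemma \ref{Key}(2), we can restate \eqref{Sim} as
\begin{equation}\label{SimRho}
\Phi\sim\Phi'\iff\rho(\Phi')=h\cdot\rho(\Phi)\ \text{ for some }h\in G(R).
\end{equation}

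\section{Shimura varieties of Hodge type}
\subsection{Facts about the integral model}
The following three standard facts are all that we need to construct $\theta$ and $\eta$.
\begin{enumerate}[(F1)]
\item Over the $p$-adic completion of the smooth scheme $\mathcal S$, the scheme $\mathbb I_+$ is a torsor under the parabolic subgroup defined by $\tilde\chi$ (\cite[Corollaries 1.4.3 and 2.3.9]{Ki10}, \cite[Lemma 2.3.2 and Theorem 2.4.1]{Zh}). In particular, $\I_+$ is a $P_+$-torsor over $S$, and for perfect $k$ each point of $\I_+(k)$ lifts to $\mathbb I_+(W(k))$.
\item Let $A$ be an abelian scheme in characteristic $p$, with de Rham cohomology $\mathcal V=\mathrm H^1_{\dR}$ and Hodge filtration $\Fil^1\subset\mathcal V$. The Frobenius and Verschiebung isogenies induce $F:\mathcal V^{(p)}\to\mathcal V$ and $V:\mathcal V\to\mathcal V^{(p)}$, compatibly with base change, and
\[
\ker F=\im V=(\Fil^1)^{(p)},\qquad \ker V=\im F
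\]
(\cite[Section 7]{MW}, \cite[Section 2.3]{Zh}). Over a perfect field, these maps are the reductions of the operators on the Dieudonn\'e module, which satisfy $VF=p$.
\item At a point of $\mathcal S(W(k))$ with $k$ perfect, the tensors $s_{\dR}$ are fixed by the crystalline Frobenius after inverting $p$. That is, $F_{\tx}\in\mathcal G(W(k)[1/p])$ (\cite[Corollary 1.4.3, (1.5.4) and the proof of Corollary 2.3.9]{Ki10}; see also \cite{Lo}).
\end{enumerate}
Our constructions use (F3) only for finite $k$. For other fields, it serves only to place the element $\alpha(\tx)$ of Theorem \ref{Main} in $G(k)$ rather than $G'(k)$.

\section{Construction of a morphism from $\I_+$ to $\D_1$}
\subsection{Splittings}
Let $R$ be any $\kappa$-algebra and let $x\in\I_+(R)$, with trivialization $\beta_x$. Define endomorphisms of $\Lambda^*_R$ by
\[
F_x=\beta_x^{-1}\circ F\circ\beta_x^{(p)},\qquad V_x=(\beta_x^{(p)})^{-1}\circ V\circ\beta_x .
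\]
The map $\beta_x^{(p)}$ sends $\im e_1$ onto $(\Fil^1)^{(p)}$. By (F2), we have $F_xe_1=0$ and an exact sequence
\begin{equation}\label{Seq}
0\longrightarrow\im e_0\xrightarrow{\ F_x\ }\Lambda^*_R\xrightarrow{\ V_x\ }\im e_1\longrightarrow0 .
\end{equation}

\begin{definition}
A \textbf{splitting} of $x$ is an endomorphism $g$ of $\Lambda_R^*$ with $ge_0=F_x$ and $V_xg=e_1$.
\end{definition}

\begin{lemma}\label{Split}
\begin{enumerate}[(1)]
\item Splittings exist and are invertible. Every splitting $g$ satisfies $\rho(g\mu)=(F_x,V_x)$.
\item The coset $g\mu\K_1'$ does not depend on the splitting $g$.
\item If $R=k$ is a perfect field and $\tx\in\mathbb I_+(W(k))$ lifts $x$, then $\alpha(\tx)$ is a splitting of $x$ and lies in $G(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A splitting is a map that equals $F_x$ on $\im e_0$ and is a section of $V_x$ on $\im e_1$. By \eqref{Seq} it is invertible, and it exists because $\im e_1$ is projective. By \eqref{Rho}, we have $\rho(g\mu)=(ge_0,e_1g^{-1})=(F_x,V_x)$.

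(2) If $ga$ is another splitting, then $ae_0=e_0$ and $e_1a=e_1$. So $a=\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$, and $\mu^{-1}a\mu\in\K_1'$ by \eqref{Conj}.

(3) Let $V_{\tx}$ be the Verschiebung in the trivialization $\beta_{\tx}$. Since $F_xe_1=0$, the matrix $\Gamma_{\tx}=p^{-1}F_{\tx}e_1+F_{\tx}e_0$ is integral. It satisfies
\[
\Gamma_{\tx}e_0=F_{\tx}e_0,\qquad V_{\tx}\Gamma_{\tx}=p\,\tmu(p)^{-1}=e_1+pe_0 .
\]
Reducing modulo $p$ shows that $\alpha(\tx)$ is a splitting. In particular, $\Gamma_{\tx}$ is invertible over $W(k)$. It preserves the tensors by (F3), so it lies in $\mathcal G(W(k))$.
\end{proof}

\subsection{The morphisms $\theta$ and $\eta$}
\begin{proof}[Proof of Theorem \ref{Main}(1)]
The assertion on $\D_1$ is Lemma \ref{Rep}. For $x\in\I_+(R)$, put
\[
\theta(x)=g\mu\K_1'\in\D_1'(R),\qquad g\text{ any splitting of }x .
\]
By Lemma \ref{Split}(1) and (2), this is well defined and functorial in $R$. So it is a morphism $\I_+\to\D_1'$. By Lemma \ref{Split}(3), it is given by the required formula at points with values in a perfect field. In particular, every closed point of $\I_+$ maps into the subscheme $\D_1$. As $\I_+$ is reduced and of finite type over $\kappa$, the morphism $\theta$ factors through $\D_1$.
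\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
Let $x\in\I_+(R)$ and $h\in P_+(R)$. Replacing $\beta_x$ by $\beta_xh$ in the definitions of $F_x$ and $V_x$ gives
\[
\rho(\theta(xh))=(F_{xh},V_{xh})=h^{-1}\cdot(F_x,V_x)=h^{-1}\cdot\rho(\theta(x)).
\]
After a faithfully flat extension of $R$, both $\theta(x)$ and $\theta(xh)$ are represented by elements of $\C(R)$. These are equivalent by \eqref{SimRho}. Thus $\I_+\to\D_1/\K^\diamond$ is $P_+$-invariant, and it descends to $\I_+/P_+=S$. The identification with $C(G,\mu)$ was noted after \eqref{Sim}.
\end{proof}

\begin{remark}
For algebraically closed $k$, the set $\D_1(k)/\K^\diamond(k)$ injects into the set of $k$-points of the sheaf $\D_1/\K^\diamond$. Indeed, the elements $h$ in \eqref{SimRho} form a closed subscheme of $G_k$, and this subscheme has a $k$-point as soon as it is nonempty. So the fibres of $\eta$ on $S(k)$ can be computed in either set.
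\end{remark}

\section{Ekedahl-Oort stratification}
\subsection{The map $\zeta$ on geometric points}\label{SecZeta}
We recall the definition of $\zeta$ from \cite[Section 2.4]{Zh}, in the normalization of \cite[Section 5]{Wo}. The universal $G$-zip is $(\I,\I_+,\I_-,\iota)$. Here $\I$ is the $G$-torsor of all tensor-preserving trivializations, and $\I_-\subset\I$ consists of those that send $\im e_0$ onto $\im F$. The isomorphism $\iota:\I_+^{(p)}/U_+^{(p)}\cong\I_-/U_-^{(p)}$ is induced by $F$ and $V^{-1}$ on graded pieces.

Let $k$ be algebraically closed, and let $x\in\I_+(k)$ lie over $z\in S(k)$. Choose $g\in G(k)$ such that $\beta_xg$ represents $\iota(\beta_x^{(p)})$. By the definition of $\iota$, we have
\[
\beta_xg=F\beta_x^{(p)}\ \text{ on }\im e_0,\qquad V\beta_xg=\beta_x^{(p)}\ \text{ on }\im e_1 .
\]
In other words, $g$ is a splitting of $x$. The trivialization $\beta_x$ identifies the $G$-zip at $z$ with the standard $G$-zip of $g$ \cite[Construction 3.4]{PWZ}. Therefore $\zeta(z)=E_\chi(k)\cdot g$.

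\subsection{Comparison of the two orbit sets}
\begin{proposition}\label{Omega}
For any perfect field $k\supset\kappa$, the map $g\mapsto g\mu$ induces a bijection $E_\chi(k)\backslash G(k)\to\C(k)/{\sim}$. Its inverse $\omega$ sends $h_1\mu h_2$ to the orbit of $\sigma^{-1}(\bar h_2)\bar h_1$.
\end{proposition}
\begin{proof}
Taking $h=\sigma^{-1}(\bar h_2)$ in \eqref{Sim} gives $h_1\mu h_2\sim\sigma^{-1}(\bar h_2)\bar h_1\mu$. So it remains to show that $g\mu\sim g'\mu$ if and only if $g$ and $g'$ lie in the same $E_\chi(k)$-orbit.

By \eqref{Sim}, we have $g\mu\sim g'\mu$ if and only if there is $h\in G(k)$ with
\[
\K_1\,q\mu\,\K_1=\K_1\,\mu\sigma(h)\,\K_1,\qquad\text{where }q=g'^{-1}hg .
\]
By Lemma \ref{Key}(1), this equality says that $q\in P_-^{(p)}(k)$ and $\sigma(h)\in P_+^{(p)}(k)$, with the same Levi component. Since $k$ is a field, $\sigma(h)\in P_+^{(p)}(k)$ is equivalent to $h\in P_+(k)$. So the condition is that $(h,q)\in E_\chi(k)$. As $g'=hgq^{-1}$, the claim follows.
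\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(3)]
The map $\omega$ is a bijection by Lemma \ref{Rep} and Proposition \ref{Omega}. Take $z$, $x$ and $g$ as in Section \ref{SecZeta}. Since $g$ is a splitting, we have $\theta(x)=g\mu\K_1$. Hence $\omega(\eta(z))=E_\chi(k)\cdot g=\zeta(z)$.
\end{proof}

\section{Breuil-Kisin windows}
\subsection{Kisin's theorem}
Let $k$ be algebraically closed, and put $W=W(k)$, $\fS=W[[u]]$ and $E=u+p$. Let $\varphi$ extend the Frobenius of $W$ by $u\mapsto u^p$. Breuil's ring $\sS\supset\fS$ consists of the series $\sum_{i\ge0}a_iE^i/i!$ with $a_i\in W$ tending to $0$. The ideal $\Fil^j\sS$ is defined by the vanishing of $a_i$ for $i<j$. In particular, $\sS/\Fil^2\sS=\fS/E^2$.

Let $H$ be a $p$-divisible group over $W$, with Breuil-Kisin module $\mathfrak M$ and Dieudonn\'e crystal $\mathbb D^*(H)$. Its window is the free $\fS$-module $\M=\varphi^*\mathfrak M$, with the induced Frobenius $\varphi_{\M}$ and with the preimage $\Fil\M$ of $E\mathfrak M$ under $\varphi^*\mathfrak M\to\mathfrak M$. Thus $E\M\subset\Fil\M$ and $\varphi_{\M}(\Fil\M)\subset\varphi(E)\M$. We need only the following property.

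\begin{theorem}[Kisin \cite{Ki06}, {\cite[Theorem 1.4.2]{Ki10}}]\label{Kisin}
There is a Frobenius-equivariant isomorphism $\M\otimes_{\fS}\sS\cong\mathbb D^*(H)(\sS)$. Modulo $\Fil^1\sS$, it identifies $\Fil\M/E\M$ with the Hodge filtration of $\mathbb D^*(H)(W)$.
\end{theorem}

\subsection{The Frobenius modulo $p$}
We call an isomorphism $b:\Lambda^*_{\fS}\cong\M$ a \textbf{filtered trivialization} if, modulo $E$, it sends the weight $1$ summand of $\tilde\chi$ onto $\Fil\M/E\M$. We first compute the Frobenius modulo $(p,u^2)$. We then remove the higher terms by the successive approximation that is customary in this theory.

\begin{proof}[Proof of Theorem \ref{Main}(4)]
Let $H=\mathcal A_{\tx}[p^\infty]$, and write $\Gamma=\Gamma_{\tx}$ and $\alpha=\alpha(\tx)$. The crystal property for $W\to\sS$ gives $\mathbb D^*(H)(\sS)=\mathbb D^*(H)(W)\otimes_W\sS$, compatibly with Frobenius and with reduction modulo $\Fil^1\sS$. So Theorem \ref{Kisin} and $\beta_{\tx}$ identify $\M\otimes\sS$ with $\Lambda^*_{\sS}$, and the Frobenius becomes $\Gamma\tmu(p)$.

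\textbf{Step 1: the Frobenius modulo $(p,u^2)$.} Modulo $\Fil^2\sS$, this identification trivializes $\M/E^2\M$. Lift it to a trivialization $b$ of $\M$, which is then filtered. In this trivialization the Frobenius has the form $B\tmu(\varphi(E))$, where $B$ has entries in $\fS$. The two trivializations of $\M\otimes\sS$ differ by a matrix $h\equiv1\pmod{\Fil^2\sS}$ with $hB\tmu(\varphi(E))=\Gamma\tmu(p)\varphi(h)$. Putting $c=\varphi(E)/p\in\sS$, we obtain
\begin{equation}\label{Compare}
hB\,\tmu(c)=\Gamma\cdot\tmu(p)\varphi(h)\tmu(p)^{-1}.
\end{equation}
For $i\geq2$ we have $\varphi(E^i/i!)=c^ip^i/i!\in p^2\sS$, because $p$ is odd. Hence $\varphi(h)\equiv1\pmod{p^2}$, and the right side of \eqref{Compare} is congruent to $\Gamma$ modulo $p$. Moreover, expanding $\varphi(E)=(E-p)^p+p$ gives
\[
c\equiv1-p^{p-1}+p^{p-1}E\pmod{\Fil^2\sS}.
\]
Reducing \eqref{Compare} to $\sS/(p,\Fil^2\sS)=k[u]/u^2$ therefore yields $B\equiv\alpha\pmod{(p,u^2)}$.

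\textbf{Step 2: the higher terms.} Let $B_0$ be the reduction of $B$ modulo $p$, so that the Frobenius modulo $p$ is $B_0\mu$. For a matrix $y\equiv1\pmod{u^2}$ over $k[[u]]$, put
\[
T(y)=B_0\cdot\mu\varphi(y)\mu^{-1}\cdot\alpha^{-1}.
\]
By \eqref{Conj}, conjugation by $\mu$ lowers the $u$-adic order by at most $p$. Together with Step 1, this gives $T(y)\equiv1\pmod{u^2}$. It also shows that $y\equiv y'\pmod{u^n}$ implies $T(y)\equiv T(y')\pmod{u^{pn-p}}$. Since $pn-p>n$ for $n\geq2$, the map $T$ is a contraction. Its fixed point $y$ satisfies
\[
y^{-1}B_0\mu\,\varphi(y)=\alpha\mu .
\]
Lift $y$ to a matrix $\tilde y\equiv1\pmod{E^2}$ over $\fS$. Then $b\tilde y$ is a filtered trivialization in which the Frobenius modulo $p$ is $\alpha\mu$.
\end{proof}

\end{document}
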